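\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=28mm,headheight=14pt]{geometry}
\usepackage{microtype,mathtools,amssymb,amscd,mathrsfs,enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\setlist[enumerate]{leftmargin=2.4em,label=\textup{(\roman*)}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\OO}{\mathcal O}
\newcommand{\TT}{\mathcal T}
\newcommand{\UU}{\mathcal U}
\newcommand{\DD}{\mathcal D}
\newcommand{\XX}{\mathscr X}
\newcommand{\YY}{\mathscr Y}
\newcommand{\EE}{\mathscr E}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\uG}{\underline{\Gamma}}
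\newcommand{\Perf}{\operatorname{Perf}}
\newcommand{\THH}{\operatorname{THH}}
\newcommand{\TR}{\operatorname{TR}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\RHom}{\operatorname{RHom}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\fib}{\operatorname{fib}}
\newcommand{\sh}{\operatorname{sh}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\R}{\mathbf R}
\newcommand{\hm}{\mathfrak m}
\numberwithin{equation}{section}
\title[Quasi-\(F\)-split heights by change of rings]
{Derived invariance of quasi-\(F\)-split heights by change of rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
In this paper, we give a short proof of Matsumoto's theorems on the quasi-\(F^e\)-split heights of proper dg-categories. These theorems say that the heights are derived Morita invariant, and that they recover the classical heights of proper Gorenstein schemes and of complete Gorenstein local rings. The main tool is an elementary change-of-rings statement for topological Hochschild homology with coefficients. It replaces both the functoriality theorem for laced categories and the localization theorems used in the original proof, and it reduces the global and the local comparison to one computation. The argument works for every Frobenius exponent \(e\geq1\), and so it also answers Matsumoto's question about proper schemes with \(e>1\).
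\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

The purpose of this paper is to simplify the proofs of the three main theorems of Matsumoto \cite{Mat26}.

Fix a perfect field \(k\) of characteristic \(p>0\). Yobuko \cite{Yob19} attaches to a \(k\)-scheme \(X\) a height \(\hgt(X)\), defined with Witt vectors, which equals \(1\) exactly when \(X\) is \(F\)-split. Tanaka--Witaszek--Yobuko \cite{TWY24} define variants \(\hgt^e(X)\) for the iterates of the Frobenius. Matsumoto discovered that such heights can be read off from a dg-category of perfect complexes, by means of topological restriction homology with coefficients in the Serre functor.

The original proof applies topological Hochschild homology to a varying category, so it needs theorems on functoriality and localization in that variable. We instead fix the endomorphism algebra \(A\) of one generator, and record open subsets and supports in the coefficient bimodule. Descent then follows from the exactness of \(\THH(A;-)\).

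\subsection{The categorical heights}
All our dg-categories have the form \(\Perf(A)\) for a dg-algebra \(A\) over \(k\), and a generator of such a category means a classical generator. Let \(\TT\) be a dg-category and \(P\) a \(\TT\)-bimodule; an endofunctor \(P\) is viewed as the bimodule \((x,y)\mapsto\Hom(x,Py)\). For a generator \(G\), we put
\begin{equation}\label{eq:def-X}
 \XX(\TT;P):=\XX\bigl(\End(G);P(G,G)\bigr),
\end{equation}
where the right-hand side is the polygonic THH of a ring with coefficients in a bimodule \cite{KMN23}. The choice of \(G\) is immaterial (Proposition~\ref{prop:generator}), and the relation to the formulation in \cite{Mat26} is explained in Remark~\ref{rem:models}. For \(n,e\geq1\), the finite TR spectra of \eqref{eq:def-X} give a pushout square
\begin{equation}\label{eq:square}
\begin{CD}
\TR^{n+e}(\TT;P) @>{F^e}>> \TR^n(\TT;P^{\otimes p^e})\\
@V{\res^{n+e-1}}VV @VVV\\
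\THH(\TT;P) @>{\eta^e_n(\TT;P)}>> \cQ^e_n(\TT;P).
\end{CD}
\end{equation}
Now fix an integer \(d\), and suppose that \(\TT\) is proper with Serre functor \(S_\TT\). Let \(P_\TT:=S_\TT[-d]\). As a bimodule, \(P_\TT(x,y)=\Hom(y,x)^\vee[-d]\), where \((-)^\vee\) is the \(k\)-linear dual. Following \cite{Mat26}, we let \(\hgt^e_d(\TT)\) be the least \(n\geq1\) for which \(\pi_{-d}\,\eta^e_n(\TT;P_\TT)\) is injective, or \(\infty\) if there is none.

\begin{maintheorem}[Morita invariance; Section~\ref{sec:morita}]\label{main:morita}
Let \(\TT\simeq\UU\) be a \(k\)-linear derived Morita equivalence of proper dg-categories with Serre functors. For every \(d\), it induces an equivalence \(\XX(\TT;P_\TT)\simeq\XX(\UU;P_\UU)\) of polygonic spectra, and hence of the squares \eqref{eq:square} for all \(n,e\geq1\). Thus
\[
 \hgt^e_d(\TT)=\hgt^e_d(\UU).
\]
Furthermore, the injectivity of \(\pi_{-d}\,\eta^e_n\) implies that of \(\pi_{-d}\,\eta^e_{n+1}\).
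\end{maintheorem}

\subsection{The comparison theorems}
The classical notions in the next two statements are recalled in Section~\ref{sec:classical}.

\begin{maintheorem}[Proper schemes; Section~\ref{sec:global}]\label{main:global}
Let \(X\neq\emptyset\) be a proper Gorenstein \(k\)-scheme of pure dimension \(d\), and put \(\TT=\Perf(X)\). For \(n,e\geq1\), the map \(\pi_{-d}\,\eta^e_n(\TT;P_\TT)\) is injective exactly when \(X\) is \(n\)-quasi-\(F^e\)-split. For \(e=1\), it is injective exactly when \(X\) is \(n\)-quasi-\(F\)-split in Yobuko's sense. Thus
\[
 \hgt^e_d(\Perf(X))=\hgt^e(X),\qquad \hgt^1_d(\Perf(X))=\hgt(X).
\]
If \(\Perf(X)\) is \(k\)-linearly equivalent to \(\Perf(Y)\) for a proper Gorenstein \(k\)-scheme \(Y\) of pure dimension, then \(\dim Y=d\), and all these heights agree for \(X\) and \(Y\).
\end{maintheorem}

\begin{maintheorem}[Local rings; Section~\ref{sec:local}]\label{main:local}
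Let \((R,\hm)\) be a complete Noetherian Gorenstein local \(k\)-algebra of dimension \(d\) with \(R/\hm=k\). The dg-category \(\TT_R=\Perf_\hm(R)\) of perfect complexes with support in \(\hm\) is proper with Serre functor \([d]\). For \(n,e\geq1\), the map \(\pi_{-d}\,\eta^e_n(\TT_R;\id)\) is injective exactly when \(R\) is \(n\)-quasi-\(F^e\)-split. Thus
\[
 \hgt^e_d(\Perf_\hm(R))=\hgt^e(R).
\]
\end{maintheorem}

These are Theorems A, B and C of \cite{Mat26}, except that Theorem B is proved there only for \(e=1\). The case \(e>1\) answers \cite[Question 1.1]{Mat26}.

\subsection{Relation to earlier work}
The invariants are Matsumoto's, and so is the plan of identifying the lowest homotopy group with a top cohomology group and then dualizing. Our argument removes the following inputs of \cite{Mat26}.
\begin{enumerate}
\item The functoriality of polygonic THH on laced categories, due to Harpaz--Nikolaus--Saunier. The original proofs of Theorems A and B rest on it; according to \cite[Remark 3.3]{Mat26}, complete proofs of it have been announced. We only use maps of rings and bimodules.
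\item The localization theorem for laced categories \cite{HNS24} in the global case, that of Blumberg--Mandell \cite{BM12} in the local case, and localization and excision for perfect complexes. We use two short exact sequences of bimodules.
\item The theory of Witt vectors with coefficients and its comparison with TR \cite{DKNP25}. We use the classical isomorphism \(\pi_0\TR^m(C)\cong W_m(C)\) of \cite{HM97} and a check on ghost components.
\item The Cohen--Macaulay property of \(W_n(R)\), and the separate computation of the lowest homotopy group in the local case.
\end{enumerate}
What makes (i) and (ii) unnecessary is Proposition~\ref{prop:change}, which we prove directly. Besides the definition of polygonic THH and the theorem of \cite{HM97}, the main results we quote are the existence of compact generators, Brown--Gersten descent, and coherent duality.

The ideas behind this simplification have clear precedents. The first step of Proposition~\ref{prop:change} is a form of the Dennis--Waldhausen Morita argument, or of the trace property of THH; see \cite[Section 6]{BM12}, \cite{Kal15} and \cite[Theorem E]{KMN23}. Fixing the category and varying the bimodule is how Blumberg--Mandell prove localization in \cite[Section 7]{BM12}. Our observation is that the bimodules which occur here are compatible with tensor powers, so that this method applies to the whole polygonic spectrum. Morita invariance for the related genuine restriction systems of \cite{CLMPZ} is proved by Liu--Liu \cite{LL26}. The duality steps are the cohomological criteria of \cite{KTTWYY,TWY24}. The argument recovering \(\dim X\) is taken from \cite[Proposition 7.3]{Mat26}, which follows Elagin--Lunts \cite{EL21}.

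\subsection{Organization of the paper}
Section~\ref{sec:classical} collects the classical definitions. Section~\ref{sec:tr} recalls finite TR and proves the change-of-rings statement, from which Theorem~\ref{main:morita} follows in Section~\ref{sec:morita}. Sections~\ref{sec:Witt} and~\ref{sec:descent} compute \(\pi_{-d}\,\eta^e_n\) for perfect complexes with support and coefficients in a line bundle. Sections~\ref{sec:global} and~\ref{sec:local} deduce Theorems~\ref{main:global} and~\ref{main:local} by duality.

\section{Conventions and the classical heights}\label{sec:classical}

\subsection{Conventions}
Dg-algebras are regarded as ring spectra, THH is taken over the sphere spectrum \(\mathbb S\), and \(\pi_i=H^{-i}\) for complexes. Tensor products over dg-algebras and ring spectra are derived. In a dg-category, \(\Hom\) and \(\End\) denote the complexes of morphisms.

\subsection{Quasi-\texorpdfstring{\(F^e\)}{Fe}-splitting}
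Let \(C\) be a commutative \(k\)-algebra, and let \(\phi\) be the endomorphism of \(W_n(C)\) induced by \(c\mapsto c^p\). The \(W_n(C)\)-module \(Q^e_{C,n}\) is the pushout of
\begin{equation}\label{eq:classical}
 C\xleftarrow{\ \res^{n-1}\ }W_n(C)\xrightarrow{\ \phi^e\ }\phi^e_*W_n(C),
\end{equation}
and \(\Phi^e_{C,n}\colon C\to Q^e_{C,n}\) is the induced map. Thus \(Q^e_{C,n}\) is a quotient of \(W_n(C)\) on which a Teichm\"uller lift \([g]\) acts as multiplication by \([g]^{p^e}\). Since \(W_n(C_t)=W_n(C)_{[t]}\), on a \(k\)-scheme \(X\) we get a map \(\Phi^e_{X,n}\colon\OO_X\to Q^e_{X,n}\) of quasi-coherent sheaves on the scheme \(W_nX=(X,W_n\OO_X)\). For \(e=1\), the target is \(\phi_*(W_n\OO_X/p)\), which is an \(\OO_X\)-module.

For a line bundle \(L\) on \(X\), let \([L]\) be its Teichm\"uller lift. This invertible \(W_n\OO_X\)-module has a local generator \([\ell]\) for each local generator \(\ell\) of \(L\), with \([g\ell]=[g][\ell]\). We have \(\mathcal F\otimes_{W_n\OO_X}[L]=\mathcal F\otimes_{\OO_X}L\) for an \(\OO_X\)-module \(\mathcal F\).

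If \(X\) is as in Theorem~\ref{main:global}, then \(W_nX\) is proper over \(W_n(k)\) and \(\phi\) is finite \cite[Appendix]{LZ04}, so \(Q^e_{X,n}\) is coherent. We write \(W_n\omega_X\) for the dualizing sheaf of \(W_nX\) over \(W_n(k)\).

If \(R\) is as in Theorem~\ref{main:local}, then it is \(F\)-finite by Cohen's structure theorem. The Verschiebung filtration exhibits \(W_n(R)\) as an iterated extension of the finite \(R\)-modules \(F^i_*R\), and \(\ker(W_n(R)\to R)\) is nilpotent. Hence \(W_n(R)\) is a complete Noetherian local ring with the same underlying space as \(R\). Its canonical module \(W_n\omega_R\) is the Matlis dual of \(H^d_\hm(W_n(R))\), where \(H^*_\hm\) is cohomology with support in the closed point.

\begin{definition}[{\cite{Yob19,TWY24}}]\label{def:classical}
Let \(X\) and \(R\) be as in Theorems~\ref{main:global} and~\ref{main:local}.
\begin{enumerate}
\item \(X\) is \(n\)-quasi-\(F\)-split if \(\Phi^1_{X,n}\) is a split injection of \(\OO_X\)-modules.
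\item \(X\) is \(n\)-quasi-\(F^e\)-split if \(\Hom_{W_n\OO_X}(\Phi^e_{X,n},W_n\omega_X\otimes[\omega_X]^{-1})\) is surjective.
\item \(R\) is \(n\)-quasi-\(F^e\)-split if \(\Hom_{W_n(R)}(\Phi^e_{R,n},W_n\omega_R)\) is surjective.
\end{enumerate}
The infima of such \(n\) are denoted by \(\hgt(X)\), \(\hgt^e(X)\) and \(\hgt^e(R)\), respectively.
\end{definition}

Condition (ii) is \cite[Definition 1.1]{TWY24}. That paper works with normal schemes, and we use the same formula without normality.

\section{Finite TR and change of rings}\label{sec:tr}

\subsection{Polygonic spectra}
We use the \(p\)-typical polygonic spectra of \cite{KMN23}. Such an object \(\YY\) consists of spectra \(\YY_r\) with \(C_r\)-action, for \(r=1,p,p^2,\ldots\), and equivariant maps \(\varphi\colon\YY_r\to\YY_{pr}^{tC_p}\). They form a stable \(\infty\)-category, in which equivalences and cartesian squares are detected on the underlying spectra \(\YY_r\). The shift is given by \((\sh\YY)_r=\YY_{pr}\), and \(\TR^m(\YY)\) is the equalizer of the canonical map and the map induced by \(\varphi\),
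\begin{equation}\label{eq:TR}
 \prod_{0\leq i<m}\YY_{p^i}^{hC_{p^i}}\rightrightarrows
 \prod_{1\leq i<m}\bigl(\YY_{p^i}^{tC_p}\bigr)^{hC_{p^{i-1}}}.
\end{equation}
Dropping the last factor defines \(\res\colon\TR^{m+1}(\YY)\to\TR^m(\YY)\). Dropping the first factor and restricting the group actions defines \(F\colon\TR^{m+1}(\YY)\to\TR^m(\sh\YY)\). These natural transformations commute. Let \(\cQ^e_n(\YY)\) be the pushout of
\begin{equation}\label{eq:span}
 \YY_1\xleftarrow{\ \res^{n+e-1}\ }\TR^{n+e}(\YY)\xrightarrow{\ F^e\ }\TR^n(\sh^e\YY).
\end{equation}
Then \(\eta^e_n\colon\YY_1\to\cQ^e_n(\YY)\) is a natural transformation between exact functors of \(\YY\).

A \emph{pair} \((A,P)\) consists of a ring spectrum and a bimodule over it. A map \((A,P)\to(B,Q)\) consists of a unital ring map \(A\to B\) and a map of \(A\)-bimodules \(P\to Q\). The polygonic spectrum \(\XX(A;P)\) of \cite[Theorem D and Section 6]{KMN23} has as its \(r\)-th level the cyclic bar construction with \(r\) copies of \(P\),
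\[
 \XX(A;P)_r=\bigl|\,[q]\mapsto(P\otimes_{\mathbb S}A^{\otimes q})^{\otimes r}\,\bigr|.
\]
The group \(C_r\) rotates the blocks, and \(\varphi\) is induced by the Tate diagonal in each simplicial degree. For point-set versions, see \cite{LM12} and \cite[Sections 7 and 8]{CLMPZ}. Since \(\sh^e\XX(A;P)\simeq\XX(A;P^{\otimes_Ap^e})\), the square \eqref{eq:square} is the pushout of \eqref{eq:span} for \(\YY=\XX(\TT;P)\).

We use only two features of this construction.
\begin{enumerate}[label=\textup{(X\arabic*)},leftmargin=3em]
\item \(\XX\) is a functor on pairs, and the spectrum \(\XX(A;P)_r\) is naturally \(\THH(A;P^{\otimes_Ar})\).
\item For a commutative ring \(C\), the identifications in (X1) extend, naturally in \(C\), to an equivalence of \(\XX(C;C)\) with the polygonic spectrum underlying the cyclotomic spectrum \(\THH(C)\).
\end{enumerate}
For (X1), a map of pairs acts on each tensor factor, the Tate diagonal is natural, and the bar constructions between the copies of \(P\) compute \(\otimes_A\). For (X2), when \(P=A\) the simplicial object above is the \(r\)-fold edgewise subdivision of the cyclic bar construction, through which the cyclotomic structure is defined \cite[Chapter III]{NS18}.

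\begin{remark}\label{rem:models}
In \cite{Mat26}, the polygonic spectrum of \((\TT,P)\) is defined by a functor \(\XX^{\mathrm{lace}}\) on laced categories. By its defining properties \cite[Theorem 3.2(i)]{Mat26}, the functor \((A,P)\mapsto\XX^{\mathrm{lace}}(\Perf(A),P)\) satisfies (X1) and (X2). With this functor in place of \(\XX\), formula \eqref{eq:def-X} gives back \(\XX^{\mathrm{lace}}(\TT,P)\). Our proofs apply to any functor satisfying (X1) and (X2). They therefore prove the theorems for the definition in \cite{Mat26}, and also for the definition by the bar construction, which does not depend on the existence of \(\XX^{\mathrm{lace}}\). No comparison of the two functors is needed.
\end{remark}

\subsection{Change of rings}
\begin{proposition}\label{prop:change}
Let \(f\colon A\to B\) be a homomorphism of dg-algebras which need not preserve the unit, and put \(\epsilon=f(1)\). Let \(Q\) be a dg \(B\)-bimodule for which the multiplication map
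\begin{equation}\label{eq:hyp}
 Q\epsilon\otimes_A\epsilon B\longrightarrow Q
\end{equation}
is an equivalence. Then there is an equivalence of polygonic spectra
\[
 \XX(A;\epsilon Q\epsilon)\simeq\XX(B;Q).
\]
It is natural for unital maps of \(A\) and \(B\) commuting with \(f\), together with maps of \(Q\).
\end{proposition}
\begin{proof}
\emph{Step 1.} Let \(\Lambda\to\Lambda'\) be a unital map of ring spectra and \(N\) a \(\Lambda\)-\(\Lambda'\)-bimodule. We claim that \(\XX\) sends the map of pairs
\[
 (\Lambda,N)\longrightarrow(\Lambda',\Lambda'\otimes_\Lambda N)
\]
to an equivalence. On the first level, we get a map
\[
 \theta_N\colon\THH(\Lambda;N)\longrightarrow\THH(\Lambda';\Lambda'\otimes_\Lambda N).
\]
For the free bimodule \(N=\Lambda\otimes_{\mathbb S}\Lambda'\), the inclusion of \(1\otimes\Lambda'\) into the \(0\)-simplices identifies both sides with \(\Lambda'\), compatibly with \(\theta_N\). Both sides preserve colimits and shifts in \(N\), so \(\theta_N\) is always an equivalence. Next, cancelling \(N\otimes_{\Lambda'}\Lambda'\simeq N\) gives
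\[
 (\Lambda'\otimes_\Lambda N)^{\otimes_{\Lambda'}r}\simeq\Lambda'\otimes_\Lambda N^{\otimes_\Lambda r}.
\]
Hence the map on the \(r\)-th level is \(\theta\) for the \(\Lambda\)-\(\Lambda'\)-bimodule \(N^{\otimes_\Lambda r}\), and the claim follows. Symmetrically, \(\XX\) inverts \((\Lambda,N)\to(\Lambda',N\otimes_\Lambda\Lambda')\) for a \(\Lambda'\)-\(\Lambda\)-bimodule \(N\).

\emph{Step 2.} Put \(\Lambda=A\times k\). It maps unitally to \(A\) by the projection, and to \(B\) by \((a,\lambda)\mapsto f(a)+\lambda(1-\epsilon)\). We obtain maps of pairs
\[
 (A,\epsilon Q\epsilon)\longleftarrow(\Lambda,Q\epsilon)\longrightarrow(B,Q),
\]
given on bimodules by \(x\mapsto\epsilon x\) and by the inclusion. Now \(Q\epsilon\) is a \(\Lambda\)-\(A\)-bimodule with \(A\otimes_\Lambda Q\epsilon=\epsilon Q\epsilon\). It is also a \(B\)-\(\Lambda\)-bimodule with \(Q\epsilon\otimes_\Lambda B=Q\epsilon\otimes_A\epsilon B\simeq Q\). By Step 1, \(\XX\) inverts both arrows. This diagram of pairs is strictly natural in the stated sense.
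\end{proof}

We shall always verify \eqref{eq:hyp} by the following standard observation.

\begin{lemma}\label{lem:eval}
Let \(G\) and \(E\) be objects of a pretriangulated dg-category \(\DD\), possibly large, and let \(\Psi\) be a dg-functor from \(\DD\) to complexes. The action map
\[
 \Hom(G,E)\otimes_{\End(G)}\Psi(G)\longrightarrow\Psi(E)
\]
is an equivalence in each of the following cases.
\begin{enumerate}
\item \(E\) lies in the thick subcategory generated by \(G\).
\item \(H^0(\DD)\) has direct sums, \(\Hom(G,-)\) and \(\Psi\) preserve them, and \(E\) lies in the localizing subcategory generated by \(G\).
\end{enumerate}
\end{lemma}
\begin{proof}
The objects \(E\) for which the map is an equivalence form a thick subcategory containing \(G\). In case (ii), it is closed under direct sums.
\end{proof}

\section{Morita invariance}\label{sec:morita}

\begin{proposition}\label{prop:generator}
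Up to equivalence, the polygonic spectrum \eqref{eq:def-X} is independent of the generator \(G\).
\end{proposition}
\begin{proof}
Given two generators \(G\) and \(G'\), it is enough to compare each with \(H=G\oplus G'\). Apply Proposition~\ref{prop:change} to the inclusion \(\End(G)\to\End(H)\) and \(Q=P(H,H)\). Here \(\epsilon Q\epsilon=P(G,G)\), and \eqref{eq:hyp} reads
\[
 P(G,H)\otimes_{\End(G)}\Hom(H,G)\longrightarrow P(H,H).
\]
This is an equivalence by Lemma~\ref{lem:eval}(i) for \(\TT^{\mathrm{op}}\), with \(\Psi=P(-,H)\) and \(E=H\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main:morita}]
Write \(\TT=\Perf(A)\) and \(\UU=\Perf(B)\). The equivalence is given by a cofibrant \(A\)-\(B\)-bimodule \(M\) which generates \(\UU\) and for which \(A\to A':=\End_B(M)\) is a quasi-isomorphism. We have equivalences of pairs
\[
 (A,A^\vee[-d])\longleftarrow(A,(A')^\vee[-d])\longrightarrow(A',(A')^\vee[-d]).
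\]
The left pair defines \(\XX(\TT;P_\TT)\) using the generator \(A\), and the right pair defines \(\XX(\UU;P_\UU)\) using the generator \(M\). By Proposition~\ref{prop:generator}, this gives the required equivalence for any choice of generators. The squares \eqref{eq:square} are then identified, since \eqref{eq:span} is functorial in \(\YY\).

Finally, \(\res\) maps the diagram \eqref{eq:span} for \(n+1\) to the one for \(n\), by the identity on \(\YY_1\). So \(\eta^e_n\) factors through \(\eta^e_{n+1}\), which gives the last assertion.
\end{proof}

\section{Witt vectors and line bundles}\label{sec:Witt}

Let \(C\) be a commutative ring. By (X2), all the shifts of \(\XX(C;C)\) underlie the cyclotomic spectrum \(\THH(C)\). For them, \eqref{eq:TR} computes the classical \(\TR^m(C)\) with its maps \(\res\) and \(F\); see \cite[Section II.4]{NS18} and \cite{KMN23}. This spectrum is connective. The theorem of Hesselholt--Madsen \cite[Theorem 3.3]{HM97} gives an isomorphism
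\begin{equation}\label{eq:HM}
 \pi_0\TR^m(C)\cong W_m(C)
\end{equation}
which is natural in \(C\) and commutes with \(\res\) and \(F\).

\begin{lemma}\label{lem:scalar}
Let \(g\in C\) and \(e\geq0\). The endomorphism \(g_*\) of \(\pi_0\TR^m(\sh^e\XX(C;C))=W_m(C)\) induced by multiplying the coefficient bimodule by \(g\) is multiplication by \([g]^{p^e}\).
\end{lemma}
\begin{proof}
The identity \(g_*a=[g]^{p^e}a\) is natural in \((C,g,a)\). We may thus assume that \(C=\mathbf Z[g,a_0,\ldots,a_{m-1}]\), so that Witt vectors are determined by their ghost components. The \(i\)-th ghost map \(w_i=F^i\circ\res^{m-1-i}\) is natural for maps of polygonic spectra. Its target is \(\pi_0\THH(C;C^{\otimes_Cp^{e+i}})=C\), on which \(g_*\) is multiplication by \(g^{p^{e+i}}\). Therefore \(w_i(g_*a)=g^{p^{e+i}}w_i(a)=w_i([g]^{p^e}a)\).
\end{proof}

\begin{proposition}\label{prop:pi0}
Let \(L\) be a line bundle on a \(k\)-scheme \(X\), and let \(U=\Spec C\) be an affine open subset on which \(L\) is trivial. For \(\YY=\XX(C;L(U))\), the spectra \(\YY_1\) and \(\cQ^e_n(\YY)\) are connective, and \(\pi_0\eta^e_n\) is identified, naturally in \(U\), with the sections over \(U\) of
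\[
 \Phi^e_{X,n}\otimes[L]\colon L\longrightarrow Q^e_{X,n}\otimes[L].
\]
\end{proposition}
\begin{proof}
A generator \(\ell\) of \(L(U)\) identifies \(\YY\) with \(\XX(C;C)\). The terms of \eqref{eq:span} are then connective, hence so is \(\cQ^e_n(\YY)\). By \eqref{eq:HM}, the group \(\pi_0\cQ^e_n(\YY)\) is the pushout of
\[
 C\xleftarrow{\ \res^{n+e-1}\ }W_{n+e}(C)\xrightarrow{\ F^e\ }W_n(C).
\]
In characteristic \(p\), we have \(F^e=\phi^e\circ\res^e\). This diagram is thus \eqref{eq:classical} precomposed with the surjection \(\res^e\), and it has the same pushout. We get an isomorphism \(c_\ell\colon Q^e_{C,n}\to\pi_0\cQ^e_n(\YY)\) with \(c_\ell(\Phi^e_{C,n}(a))=(\pi_0\eta^e_n)(a\ell)\). For a unit \(g\), Lemma~\ref{lem:scalar} gives \(c_{g\ell}(x)=c_\ell([g]\cdot x)\). Hence the isomorphism \(x\otimes[\ell]\mapsto c_\ell(x)\) is independent of \(\ell\), and so it commutes with shrinking \(U\).
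\end{proof}

\section{Descent in the coefficient and the lowest homotopy group}\label{sec:descent}

In this section, \(X\) is a Noetherian \(k\)-scheme, \(Z\subset X\) is a closed subset with complement \(V\), and \(L\) is a line bundle. We also write \(L\) for the endofunctor \(-\otimes L\) of the dg-category \(\Perf_Z(X)\) of perfect complexes supported on \(Z\).

We recall that perfect complexes are compact in \(D_{\mathrm{qc}}(X)\), and that the subcategory of complexes supported on \(Z\) is generated as a localizing subcategory by one perfect complex. Such a complex is a generator of \(\Perf_Z(X)\). See \cite[Theorem 3.1.1]{BV03} for \(Z=X\), and \cite[Theorem 6.8]{Rou08} in general.

\subsection{A presheaf of polygonic spectra}
We say that a presheaf on \(X\) with values in a stable \(\infty\)-category satisfies \emph{Mayer--Vietoris} if it vanishes on \(\emptyset\) and if, for all open \(U\) and \(U'\), its values on \(U\cup U'\), \(U\), \(U'\) and \(U\cap U'\) form a cartesian square.

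\begin{proposition}\label{prop:presheaf}
There is a presheaf \(\YY\) of polygonic spectra on \(X\) such that
\begin{enumerate}
\item \(\YY\) satisfies Mayer--Vietoris;
\item \(\YY(U)\simeq\XX(\OO_X(U);L(U))\), naturally in the affine open subset \(U\);
\item \(\fib(\YY(X)\to\YY(V))\simeq\XX(\Perf_Z(X);L)\).
\end{enumerate}
\end{proposition}
\begin{proof}
We work in the dg-category of K-injective complexes of \(\OO_X\)-modules with quasi-coherent cohomology. Choose bounded below complexes of injectives \(I\), \(K\) and \(G'\), which represent \(\OO_X\), a generator of \(\Perf_Z(X)\) and a generator of \(\Perf(X)\), respectively. Put
\[
 G=I\oplus K\oplus G',\qquad A=\End(G).
\]
For an open subset \(j\colon S\hookrightarrow X\), put \(\uG_S=j_*j^*\). For a closed subset \(S\), let \(\uG_S\) take the subsheaf of sections supported on \(S\). In both cases, \(\uG_S\) is idempotent and commutes with \(-\otimes L\). It has an exact left adjoint, so it preserves injective modules and K-injective complexes. Its derived functor preserves \(D_{\mathrm{qc}}(X)\) and direct sums there, because \(X\) is Noetherian. For \(r\geq0\), we define \(A\)-bimodules
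\[
 P^r_S=\Hom\bigl(G,\uG_S(G\otimes L^{\otimes r})\bigr),\qquad P_S=P^1_S.
\]
Their elements are the maps \(G\to G\otimes L^{\otimes r}\) defined over \(S\), if \(S\) is open, or vanishing outside \(S\), if \(S\) is closed. Composition of such maps gives an equivalence
\begin{equation}\label{eq:mult}
 P_S\otimes_AP^r_S\xrightarrow{\ \sim\ }P^{r+1}_S\qquad(r\geq0),
\end{equation}
by Lemma~\ref{lem:eval}(ii) with \(E=\uG_S(G\otimes L)\) and \(\Psi=\Hom(G,\uG_S(-\otimes L^{\otimes r}))\). Hence
\begin{equation}\label{eq:levels}
 \XX(A;P_S)_r\simeq\THH(A;P^r_S),
\end{equation}
compatibly with restriction of open subsets and with the inclusion \(P_Z\subset P_X\). We set
\[
 \YY(U):=\XX(A;P_U).
\]

(i) Injective modules are flasque, and a short exact sequence of injectives splits. So we have exact sequences of \(A\)-bimodules
\begin{gather}
 0\to P^r_{U\cup U'}\to P^r_U\oplus P^r_{U'}\to P^r_{U\cap U'}\to0,\label{eq:MV}\\
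 0\to P^r_Z\to P^r_X\to P^r_V\to0.\label{eq:support}
\end{gather}
Since \(\THH(A;-)\) is exact and \(P^r_\emptyset=0\), assertion (i) follows from \eqref{eq:levels} and \eqref{eq:MV}.

(ii) Let \(U=\Spec C\), and put \(A_U=P^0_U=\End_U(G)\). We claim that
\[
 \XX(A;P_U)\simeq\XX(A_U;P_U)\simeq\XX\bigl(C;\Hom_U(I,I\otimes L)\bigr)\simeq\XX(C;L(U)).
\]
The first equivalence is Proposition~\ref{prop:change} for the unital map \(A\to A_U\); its hypothesis is \eqref{eq:mult} for \(r=0\). The second is Proposition~\ref{prop:change} for the map \(C\to A_U\) given by scalar multiplication on the summand \(I\). Here \eqref{eq:hyp} reads
\[
 \Hom_U(I,G\otimes L)\otimes_C\Hom_U(G,I)\longrightarrow\Hom_U(G,G\otimes L).
\]
It is an equivalence by Lemma~\ref{lem:eval}(i), since \(I|_U\) generates \(\Perf(U)\) and \(C\to\End_U(I)\) is a quasi-isomorphism. The third equivalence comes from the quasi-isomorphism \(L(U)\to\Hom_U(I,I\otimes L)\). All the maps of algebras and bimodules used here commute strictly with shrinking \(U\), which gives the naturality.

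(iii) By \eqref{eq:levels} and \eqref{eq:support}, the fiber is \(\XX(A;P_Z)\). Apply Proposition~\ref{prop:change} to the inclusion \(\End(K)\to A\) and \(Q=P_Z\). With \(E=\uG_Z(G\otimes L)\), the map \eqref{eq:hyp} reads
\[
 \Hom(K,E)\otimes_{\End(K)}\Hom(G,K)\longrightarrow\Hom(G,E).
\]
It is an equivalence by Lemma~\ref{lem:eval}(ii), as \(E\) is supported on \(Z\). Since \(K\) is also supported on \(Z\), the inclusion of \(\epsilon P_Z\epsilon=\Hom(K,\uG_Z(K\otimes L))\) into \(\Hom(K,K\otimes L)\) is a quasi-isomorphism. Therefore
\[
 \XX(A;P_Z)\simeq\XX\bigl(\End(K);\Hom(K,K\otimes L)\bigr)=\XX(\Perf_Z(X);L).\qedhere
\]
\end{proof}

\subsection{The lowest homotopy group}
Suppose that \(X\) has finite dimension. The Brown--Gersten theorem says that a presheaf of spectra \(\EE\) satisfying Mayer--Vietoris agrees with its Zariski hypercohomology on every open subset; see \cite{BG73} and \cite[Sections 1 and 2]{Tho85}. The Postnikov tower thus gives a natural convergent spectral sequence
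\begin{equation}\label{eq:ss}
 E_2^{s,t}=H^s_Z(X,\tilde\pi_t\EE)\Longrightarrow\pi_{t-s}\fib\bigl(\EE(X)\to\EE(V)\bigr),
\end{equation}
where \(\tilde\pi_t\EE\) is the sheafification of \(\pi_t\EE\).

\begin{theorem}\label{thm:comparison}
Assume that \(\dim X\leq d\), and that \(V\) is empty or has dimension less than \(d\). For all \(n,e\geq1\), the map \(\pi_{-d}\,\eta^e_n(\Perf_Z(X);L)\) is isomorphic to
\[
 H^d_Z(\Phi^e_{X,n}\otimes[L])\colon H^d_Z(X,L)\longrightarrow H^d_Z(X,Q^e_{X,n}\otimes[L]).
\]
\end{theorem}
\begin{proof}
Apply the exact functors \((-)_1\) and \(\cQ^e_n\) to the presheaf \(\YY\) of Proposition~\ref{prop:presheaf}. We obtain a map \(\eta^e_n\) between two presheaves of spectra satisfying Mayer--Vietoris. On the fibers in \eqref{eq:ss}, it induces \(\eta^e_n(\Perf_Z(X);L)\).

The affine open subsets on which \(L\) is trivial form a basis of \(X\). By Propositions~\ref{prop:presheaf}(ii) and~\ref{prop:pi0}, both presheaves therefore have \(\tilde\pi_t=0\) for \(t<0\), and the map on \(\tilde\pi_0\) is \(\Phi^e_{X,n}\otimes[L]\). Moreover, \(H^s_Z(X,-)=0\) for \(s>d\), by Grothendieck's vanishing theorem on \(X\) and on \(V\). So \(E_2^{d,0}\) is the only term of total degree \(-d\) in \eqref{eq:ss}, and all differentials into or out of it vanish.
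\end{proof}

\section{The global comparison}\label{sec:global}

\begin{proof}[Proof of Theorem~\ref{main:global}]
The dg-category \(\TT=\Perf(X)\) is proper, as \(X\) is. For perfect complexes \(x\) and \(y\), with \(y^*\) the dual of \(y\), Grothendieck duality \cite{Har66} gives
\[
 \RHom(x,y\otimes\omega_X[d])\simeq\RHom(x\otimes y^*,\omega_X[d])\simeq\R\Gamma(X,x\otimes y^*)^\vee\simeq\RHom(y,x)^\vee.
\]
This is an equivalence of bimodules, being induced by composition and the trace \(\R\Gamma(X,\omega_X[d])\to k\). Thus \(S_\TT\) is the autoequivalence \(-\otimes\omega_X[d]\), and \(P_\TT\simeq-\otimes\omega_X\). By Theorem~\ref{thm:comparison} with \(Z=X\), the map \(\pi_{-d}\,\eta^e_n(\TT;P_\TT)\) is
\begin{equation}\label{eq:global}
 H^d(X,\omega_X)\longrightarrow H^d(X,Q^e_{X,n}\otimes[\omega_X]).
\end{equation}

For \(e=1\), this is induced by a map of coherent \(\OO_X\)-modules. By Serre duality, its \(k\)-linear dual is \(\Hom_{\OO_X}(\Phi^1_{X,n},\OO_X)\), which is surjective exactly when \(\Phi^1_{X,n}\) is a split injection. Hence \eqref{eq:global} is injective if and only if Definition~\ref{def:classical}(i) holds.

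For arbitrary \(e\), we dualize over the self-injective ring \(W_n(k)\). The functor \(D=\Hom_{W_n(k)}(-,W_n(k))\) is exact and faithful, and duality on \(W_nX\) gives
\[
 DH^d(X,\mathcal F)\cong\Hom_{W_n\OO_X}(\mathcal F,W_n\omega_X),
\]
naturally in the coherent sheaf \(\mathcal F\). So \(D\) carries \eqref{eq:global} to the map in Definition~\ref{def:classical}(ii), and the former is injective if and only if the latter is surjective.

It remains to recover \(d\) from \(\TT\). Let \(G\) be any generator. For \(m\geq1\), the complex
\[
 \RHom(G,S_\TT^mG)=\R\Gamma(X,G^*\otimes G\otimes\omega_X^{\otimes m})[md]
\]
is nonzero, since \(S_\TT^mG\neq0\). If the cohomology sheaves of \(G^*\otimes G\) lie in degrees \([a,b]\), then the cohomology of this complex lies in degrees \([a-md,\,b+d-md]\). Its lowest nonzero degree, divided by \(m\), thus tends to \(-d\). An equivalence \(\Perf(X)\simeq\Perf(Y)\) preserves generators and Serre functors, so \(\dim Y=d\). The heights of \(X\) and \(Y\) now agree by Theorem~\ref{main:morita}.
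\end{proof}

\section{The local comparison}\label{sec:local}

\begin{proof}[Proof of Theorem~\ref{main:local}]
The morphism complexes of \(\TT_R\) have total cohomology of finite length, so \(\TT_R\) is proper. As \(R\) is Gorenstein, \(\R\Gamma_\hm(R[d])\) is the injective hull \(E\) of \(k\). Choose a \(k\)-linear map \(E\to k\) which is nonzero on the socle. For an \(R\)-complex \(M\) with total cohomology of finite length, it induces a natural map
\[
 \RHom_R(M,R[d])\simeq\Hom_R(M,E)\longrightarrow M^\vee.
\]
This is an equivalence for \(M=k\), and hence for all such \(M\). Taking \(M=x\otimes y^*\) with \(x,y\in\TT_R\), we get an equivalence of bimodules \(\RHom(x,y[d])\simeq\RHom(y,x)^\vee\). So the Serre functor is \([d]\), and \(P_{\TT_R}\simeq\id\).

Theorem~\ref{thm:comparison} applies to \(X=\Spec R\), \(Z=\{\hm\}\) and \(L=\OO_X\). It identifies \(\pi_{-d}\,\eta^e_n(\TT_R;\id)\) with \(H^d_\hm(\Phi^e_{R,n})\). On \(W_n(R)\)-modules, the top local cohomology \(H^d_\hm\) is right exact and preserves direct sums, so it is the ordinary tensor product with \(H^d_\hm(W_n(R))\). Let \(D\) be the Matlis duality functor of \(W_n(R)\). By adjunction,
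\[
 DH^d_\hm(N)\cong\Hom_{W_n(R)}\bigl(N,DH^d_\hm(W_n(R))\bigr)=\Hom_{W_n(R)}(N,W_n\omega_R),
\]
naturally in the module \(N\). Since \(D\) is exact and faithful, \(H^d_\hm(\Phi^e_{R,n})\) is injective if and only if Definition~\ref{def:classical}(iii) holds.
\end{proof}

\end{document}
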